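\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{question*}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}_0}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The {\L}ojasiewicz Exponent of\\ Semiquasihomogeneous Complete Intersections\thanks{MSC 2020: 32S05, 58K40, 14M10. Keywords: {\L}ojasiewicz exponent, complete intersection, quasihomogeneous singularity, Legendre transform.}}
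\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F:(\CC^n,0)\to(\CC^p,0)$, $2\le p<n$, be a semiquasihomogeneous isolated complete intersection singularity with degrees $d_k$ and weights $w_i$, whose principal part has no linear terms. We prove that its {\L}ojasiewicz exponent is $\max d_k/\min w_i-1$, without any restriction on the weights. When all $w_i\le d_k/2$, we prove the same formula on an arbitrary quasihomogeneous variety $Y$ in place of $\CC^n$, for $1\le p<\dim Y$. The case $Y=\CC^n$, $p=1$ is a theorem of Brzostowski. For $p=\dim Y$ no formula in terms of weights and degrees exists.

As applications, we compute the exponent of some hypersurface singularities that are not semiquasihomogeneous, and we find the exact order of the jet that determines the Milnor number of $F$ when $\max d_k>\min w_i+\max w_i$.
\end{abstract}

\section{Introduction}

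The {\L}ojasiewicz exponent $\LL(f)$ of an isolated singularity $f:(\CC^n,0)\to(\CC,0)$ is the least $\theta$ for which $\|\nabla f(z)\|\ge c\|z\|^\theta$ near $0$, with some $c>0$. It tells us how much of the Taylor series of $f$ matters: the degree of topological determinacy of $f$ is $\lfloor\LL(f)\rfloor+1$ (see \cite{Tei}).

For a mapping $F=(f_1,\dots,f_p)$, the corresponding inequality is
\begin{equation}\label{kuo}
 \|F(z)\|+\|z\|\min_{\|\lambda\|=1}\Big\|\sum_k\lambda_k\nabla f_k(z)\Big\|\ \ge\ c\,\|z\|^{\theta+1}.
\end{equation}
This is \textsc{Kuo}'s condition from the theory of sufficiency of jets \cite{Kuo}, in the form given to it by \textsc{Kozyakin} \cite{Koz}. We denote the best exponent $\theta$ by $\LL(F)$. It is the usual exponent when $p=1$, and it is unchanged by contact equivalence and by re-embedding of the zero set (Lemma \ref{stable}). It has an obvious version $\LL(F|Y)$ for mappings on a singular variety $Y$.

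Suppose that $f$ is semiquasihomogeneous of degree $d$, with weights $w_i\le d/2$. Then $\LL(f)=d/w_{\min}-1$. For $n\le3$ this is proved in \cite{KOP} and \cite{BKO}, and for $n$ arbitrary by \textsc{Brzostowski} \cite{Brz}. See also \cite{BE} for earlier partial results, and \cite{Abd} for another proof in the quasihomogeneous case. Recently \textsc{Dzhafarov} \cite{Dzh}, confirming a conjecture of \cite{BR}, showed that the exponent of every isolated singularity is attained on a coordinate polar curve. All these results concern the gradient of one function on a smooth space.

Here we remove both restrictions. We prove that
\begin{equation}\label{main}
 \LL(F|Y)=\frac{d_{\max}}{w_{\min}}-1
\end{equation}
for semiquasihomogeneous mappings with $w_i\le d_k/2$ and $p<\dim Y$, whatever the singularities of the quasihomogeneous variety $Y$ (Theorem \ref{thY}). For $Y=\CC^n$ and $p\ge2$ the answer is even simpler than for functions: if the principal part has no linear terms, then \eqref{main} holds for all weights (Theorem \ref{thCI}).

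As in \cite{KOP,Brz}, the inequality $\le$ comes from rescaling, and the difficulty is to show that a suitable polar curve exists. In \cite{Brz} its existence follows from the equimultiplicity of certain $\mu$-constant deformations. This tool is not available for complete intersections: Henry's family $(xy-sz,\ x^{15}+y^{10}+z^6)$ is $\mu$-constant and not equimultiple (see \cite{BG}). We use instead the Legendre transform of a function on a singular germ. We study it through characteristic polynomials, a device used for {\L}ojasiewicz exponents by \textsc{P{\l}oski} \cite{Plo}. The key fact is that no vertex of its Newton polyhedron has a coordinate strictly between $0$ and $1$ (Proposition \ref{leg}). This also extends Dzhafarov's theorem to singular germs, for exponents greater than $1$ (Corollary \ref{att}).

Theorems \ref{thY} and \ref{thCI} are our main results. We then allow linear terms (Theorem \ref{thlin}), give a coordinate-free form of the formula (Theorem \ref{thfree}), and apply it to sufficiency of jets (Corollary \ref{jet}).

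\section{Definitions and Known Facts}

Norms are Euclidean. Covectors are identified with elements of $\CC^n$ by the pairing $\langle\xi,z\rangle=\sum\xi_jz_j$, and $e_1,\dots,e_n$ is the standard basis. The letters $c,C$ denote positive constants that may change from line to line.

Let $Y$ be an analytic set of pure positive dimension in a neighbourhood of $0\in\CC^n$, with $0\in Y$. Its \emph{conormal space} $C(Y)$ is the closure of
\[
 \{(z,\eta): z\in\Reg Y,\ \eta|_{T_zY}=0\}.
\]
It is an analytic set of pure dimension $n$.

\begin{definition}
For a holomorphic germ $F=(f_1,\dots,f_p):(\CC^n,0)\to(\CC^p,0)$ and $z\in\Reg Y$ put
\begin{align*}
 \nu_F(z)&=\min\Big\{\Big\|\eta+\sum_k\lambda_k\nabla f_k(z)\Big\|:\ \|\lambda\|=1,\ (z,\eta)\in C(Y)\Big\},\\
 K_F(z)&=\|F(z)\|+\|z\|\,\nu_F(z).
\end{align*}
The \emph{{\L}ojasiewicz exponent} $\LL(F|Y)$ is the infimum of those $\theta\ge0$ for which $K_F(z)\ge c\|z\|^{\theta+1}$ on $\Reg Y$ near $0$. For $Y=\CC^n$ we write $\LL(F)$.
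\end{definition}

Given weights $w\in\RR^n$, the \emph{weighted degree} of $z^m$ is $\langle w,m\rangle$. For positive weights and $t>0$ we put
\[
 t\cdot z=(t^{w_1}z_1,\dots,t^{w_n}z_n),\qquad \rho_w(z)=\max_j|z_j|^{1/w_j}.
\]
A germ $F:(\CC^n,0)\to(\CC^p,0)$, $p<n$, is an \emph{isolated complete intersection singularity} (\textsc{icis}) if it is a submersion at all points of $F^{-1}(0)\setminus\{0\}$ near $0$.

\begin{definition}\label{defsqh}
Let $d_1,\dots,d_p>0$ and $w\in\RR^n$. We say that $F$ has \emph{type} $(d_1,\dots,d_p;w)$ if, for every $k$, all monomials of $f_k$ have weighted degree at least $d_k$. Let $f_{k,0}$ be the sum of the terms of degree exactly $d_k$. The mapping $F_0=(f_{1,0},\dots,f_{p,0})$ is the \emph{principal part} of $F$.
\begin{itemize}
\item $F$ is \emph{weakly semiquasihomogeneous} if $F_0$ is an \textsc{icis}.
\end{itemize}
Now let all the weights be positive.
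\begin{itemize}
\item A \emph{quasihomogeneous variety} is an algebraic set $Y\subset\CC^n$ of pure dimension, invariant under all maps $z\mapsto t\cdot z$, and contained in no coordinate hyperplane.
\item For $1\le p<\dim Y$, the germ $F$ is \emph{semiquasihomogeneous} (\textsc{sqh}) \emph{on $Y$} if the set $X_0=Y\cap F_0^{-1}(0)$ satisfies:
\begin{itemize}
\item[(T1)] if $y\in X_0\setminus\{0\}$, $(y,\eta)\in C(Y)$ and $\eta+\sum_k\lambda_k\nabla f_{k,0}(y)=0$, then $\lambda=0$;
\item[(T2)] $\dim(X_0\cap\Sing Y)<\dim Y-p$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{remark*}
If $Y\setminus\{0\}$ is smooth, (T1) and (T2) just say that $F_0|Y$ is a submersion along $X_0\setminus\{0\}$. For $Y=\CC^n$ they say that $F_0$ is an \textsc{icis}. In general they hold if, along $X_0\setminus\{0\}$, the map $F_0$ is a submersion on the strata of a Whitney stratification of $Y$. Unlike \cite{Brz}, we do not make $w_i\le d_k/2$ part of the definition, and $F-F_0$ may have linear terms.
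\end{remark*}

For positive weights we shall use the rescalings $f_{k,t}(y)=t^{-d_k}f_k(t\cdot y)$. As $t\to0^+$ they tend to $f_{k,0}$, together with their derivatives, uniformly on compact sets.

For a multiset $W$ of positive numbers and $d>0$, let
\[
 w_*(d,W)=\min\Big(\big(W\setminus[\,d-a:\ a\in W,\ a>d/2\,]\big)\cup\{d/2\}\Big),
\]
where the difference is that of multisets. For positive weights, the known formula reads as follows.

\begin{theorem}[{\cite[Theorems 3 and 4]{Brz}}]\label{thB}
Let $f$ be a \textsc{sqh} function on $\CC^n$ of type $(d;w)$ with $\ord f\ge2$, and let $W=[w_1,\dots,w_n]$. Then $\LL(f)=d/w_*(d,W)-1$. In particular, $\LL(f)=d/w_{\min}-1$ if all $w_i\le d/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{Dzh}}]\label{thD}
If $f$ has an isolated critical point at $0\in\CC^n$, then $\LL(f)=\ord(\nabla f\circ\gamma)/\ord\gamma$ for some holomorphic arc $\gamma$ on which all but one of the partial derivatives of $f$ vanish.
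\end{theorem}

We use Theorem \ref{thB} only for the hypersurface case of Theorem \ref{thlin}. Theorem \ref{thD} is quoted for comparison.

We shall need the \emph{curve criterion} \cite{LT}: on a reduced analytic germ, $|g|\le C\max_j|g_j|$ if and only if $\ord g\circ\gamma\ge\min_j\ord g_j\circ\gamma$ for all holomorphic arcs $\gamma$ through the base point. We also recall four standard facts about an \textsc{icis} $F$ (see \cite{Wal} for the first, and \cite{Loo,GH} for the others). Here $\mu$ is the Milnor number, and \emph{contact equivalence} replaces $F$ by $M\cdot(F\circ\Phi)$, with $\Phi$ a biholomorphism and $M$ an invertible holomorphic matrix.
\begin{itemize}
\item[(I1)] $F$ is finitely determined for contact equivalence.
\item[(I2)] For generic constants $c_k$, the germ $(f_k-c_kf_p)_{k<p}$ is an \textsc{icis}.
\item[(I3)] (L\^e--Greuel) If $F'=(f_1,\dots,f_{p-1})$ is also an \textsc{icis}, then the ideal generated by $f_1,\dots,f_{p-1}$ and the $p\times p$ minors of $dF$ has colength $\mu(F)+\mu(F')$. For $p=1$ we read $\mu(F')=0$.
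\item[(I4)] If $F$ is \textsc{sqh} on $\CC^n$, then $\mu(F)=\mu(F_0)$.
\end{itemize}

\section{Results}

Our first results involve no weights. They concern one function on an arbitrary germ.

\begin{notation*}
Let $Z\subset(\CC^n,0)$ be an analytic germ of pure positive dimension, and let $f:(\CC^n,0)\to(\CC,0)$ be holomorphic. Put
\[
 \Lambda=\{(z,\xi):(z,\xi-\nabla f(z))\in C(Z)\},\qquad \varphi(z,\xi)=\langle\xi,z\rangle-f(z).
\]
We call $\varphi|\Lambda$ the \emph{Legendre transform} of $f|Z$. We say that $f|Z$ has an \emph{isolated critical point} if $(0,0)$ is an isolated point of $\Lambda\cap\{\xi=0\}$.
\end{notation*}

\begin{lemma}\label{BL}
Suppose that $(0,0)\in\Lambda$. Then $|f(z)|\le C\max_j|z_j\xi_j|$ on $\Lambda$ near $(0,0)$. Moreover, $\LL(f|Z)$ is the infimum of those $\theta\ge0$ for which $\|\xi\|\ge c\|z\|^\theta$ on $\Lambda$ near $(0,0)$.
\end{lemma}

\begin{proof}
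The form $df-\langle\xi,dz\rangle$ vanishes on the dense part of $\Lambda$ lying over $\Reg Z$. So it vanishes on a resolution of $\Lambda$. Every arc in $\Lambda$ lifts to the resolution after a ramified change of parameter, so the form vanishes on every arc. Thus $\ord f\ge\min_j\ord(z_j\xi_j)$ on arcs through $(0,0)$, and the curve criterion gives the inequality.

For $z\in\Reg Z$ we have $\nu_f(z)=\min\{\|\xi\|:(z,\xi)\in\Lambda\}$. Hence $|f(z)|\le C\|z\|\nu_f(z)$ near $0$: this follows from the first part when $\nu_f(z)$ is small, and from $|f(z)|\le C\|z\|$ otherwise. So $K_f$ is comparable to $\|z\|\nu_f$, which gives the second assertion.
\end{proof}

Assume that $f|Z$ has an isolated critical point. Then $\pi(z,\xi)=\xi$ defines a finite branched covering $(\Lambda,0)\to(\CC^n,0)$, of some degree $N$. A holomorphic germ $g$ on $\Lambda$ has a characteristic polynomial
\[
 T^N+c_1(\xi)T^{N-1}+\dots+c_N(\xi),\qquad c_k\in\CC\{\xi\},
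\]
whose roots are the values of $g$ on $\pi^{-1}(\xi)$. Define the \emph{Newton polyhedron} of $g$ and its support function by
\[
 \NN(g)=\conv\Big(\bigcup_k\tfrac1k\supp c_k\Big)+\RR^n_{\ge0},\qquad
 h_g(b)=\min_{m\in\NN(g)}\langle b,m\rangle\quad(b\in\RR^n_{>0}).
\]
The polyhedron lies in $\RR^n_{\ge0}$ and has finitely many vertices, all rational. For $g=0$ it is empty and $h_g=\infty$. The largest modulus of a root is comparable to $\max_k|c_k|^{1/k}$. Together with Cauchy's inequalities, this gives
\begin{equation}\label{growth}
 h_g(b)\ge s\quad\Longleftrightarrow\quad |g|\le C\rho_b(\xi)^s\ \text{ on $\Lambda$ near $(0,0)$}.
\end{equation}

\begin{proposition}\label{leg}
Let $f|Z$ have an isolated critical point. Then, for every $i$:
\begin{enumerate}
\item $\NN(z_i)+e_i\subset\NN(\varphi)$;
\item if $m$ is a vertex of $\NN(\varphi)$ and $m_i\ne0$, then $m-e_i\in\NN(z_i)$.
\end{enumerate}
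In particular, every coordinate of a vertex of $\NN(\varphi)$ is either $0$ or at least $1$. Moreover,
\begin{equation}\label{support}
 h_\varphi(b)=\min_i\big(b_i+h_{z_i}(b)\big),\qquad
 1+\frac1{\LL(f|Z)}=\min_{m\in\NN(\varphi)}(m_1+\dots+m_n).
\end{equation}
\end{proposition}

\begin{proof}
At a general point of $\Lambda$ the $\xi_j$ are local coordinates and $df=\langle\xi,dz\rangle$. Hence $d\varphi=\langle z,d\xi\rangle$, that is,
\begin{equation}\label{der}
 z_i=\partial\varphi/\partial\xi_i .
\end{equation}
Let $K$ be the field of fractions of $\CC\{\xi\}$. The meromorphic germs on $\Lambda$ form a product $E$ of finite field extensions of $K$, with $\dim_KE=N$.

Take $b\in\RR^n_{>0}$ with entries linearly independent over $\QQ$, and order $\QQ^n$ by the injective function $\langle b,\cdot\rangle$. Let $H$ be the field of Hahn series $\sum_{m\in\QQ^n}a_m\xi^m$ with complex coefficients and well-ordered support. It contains $K$ and is algebraically closed \cite{Mac}. It carries the valuation $v=\min\{\langle b,m\rangle:a_m\ne0\}$ and the termwise derivations $\partial/\partial\xi_i$.

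There are $N$ homomorphisms of $K$-algebras $\sigma:E\to H$, and the elements $\sigma(g)$ are the roots of the characteristic polynomial of $g$. Therefore
\[
 \min_\sigma v(\sigma(g))=\min_k v(c_k)/k=h_g(b).
\]
A derivation extends uniquely to a finite field extension in characteristic zero. So \eqref{der} gives $\sigma(z_i)=\partial\sigma(\varphi)/\partial\xi_i$ for each $\sigma$, and consequently
\begin{equation}\label{ineq}
 h_{z_i}(b)\ge h_\varphi(b)-b_i .
\end{equation}
The vectors $b$ under consideration are dense in $\RR^n_{>0}$, so this proves the first assertion.

Let $m$ be a vertex of $\NN(\varphi)$. Choose $b$ as above with $h_\varphi(b)=\langle b,m\rangle$. Then some $\sigma(\varphi)$ has leading term $a\xi^m$, $a\ne0$. If $m_i\ne0$, the leading term of $\sigma(z_i)$ is $am_i\xi^{m-e_i}$. By \eqref{ineq}, $h_{z_i}(b)=\langle b,m-e_i\rangle$. This minimum is attained at a rational point of $\NN(z_i)$, which must be $m-e_i$ by the choice of $b$. This proves the second assertion. Since $\NN(z_i)\subset\RR^n_{\ge0}$, we get $m_i\ge1$.

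As $\varphi(0,0)=0$, the origin is not a vertex of $\NN(\varphi)$. So the two assertions give the first formula in \eqref{support}. By Lemma \ref{BL} and \eqref{growth}, $1/\LL(f|Z)=\min_ih_{z_i}(1,\dots,1)$, and the second formula follows.
\end{proof}

\begin{corollary}\label{att}
Suppose that $1<\LL(f|Z)<\infty$. Then there are an index $i$ and a non-constant arc $(z(\tau),\xi(\tau))$ in $\Lambda$ through $(0,0)$ such that
\[
 \xi_j\equiv0\quad(j\ne i),\qquad \ord z_i=\ord z,\qquad \ord\xi_i=\LL(f|Z)\cdot\ord z_i .
\]
\end{corollary}

\begin{proof}
Put $L=\LL(f|Z)$. Since $L>0$, we have $(0,0)\in\Lambda$. Since $L<\infty$, the critical point is isolated by Lemma \ref{BL}. By \eqref{support}, some vertex of $\NN(\varphi)$ has coordinate sum $1+1/L<2$. By Proposition \ref{leg} it equals $(1+1/L)e_i$ for some $i$, and $e_i/L\in\NN(z_i)$.

Thus some coefficient $c_k$ of the characteristic polynomial of $z_i$ has order at most $k/L$ on the axis $\CC e_i$. So on one of the branches of the curve $\pi^{-1}(\CC e_i)$ we have $L\ord z_i\le\ord\xi_i$. On the other hand, $\ord\xi_i=\ord\xi\le L\ord z$ by Lemma \ref{BL}.
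\end{proof}

The next corollary is the source of all our lower bounds.

\begin{corollary}\label{crit}
Let $w\in\RR^n_{>0}$ and $d>2w_1$. Let $\varepsilon>0$ and $b_j=\max(d-w_j,\,w_1+\varepsilon)$. Assume that:
\begin{itemize}
\item[(i)] $\max_j\rho_w(z)^{w_j}|\xi_j|\ge c\,\rho_w(z)^d$ on $\Lambda$ near $(0,0)$;
\item[(ii)] there are points $(z(t),\xi(t))\in\Lambda$, tending to $(0,0)$ as $t\to0^+$, with $|z_1(t)|\ge ct^{w_1}$ and $|\xi_j(t)|\le Ct^{b_j}$ for all $j$.
\end{itemize}
Then $\LL(f|Z)\ge d/w_1-1$.
\end{corollary}

\begin{proof}
Decreasing $\varepsilon$, we may assume that $b_1=d-w_1$. By (i), at every point of $\Lambda$ near $(0,0)$ with $z\ne0$, some $j$ satisfies
\[
 |\xi_j|\ge c\rho_w(z)^{d-w_j}\ge c\rho_w(z)^{b_j}.
\]
Hence $\rho_w(z)\le C\rho_b(\xi)$, and the critical point is isolated. By \eqref{growth}, $h_{z_j}(b)\ge w_j$ for all $j$, and (ii) shows that $h_{z_1}(b)=w_1$. So $h_\varphi(b)=d$ by \eqref{support}.

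The face of $\NN(\varphi)$ on which $\langle b,\cdot\rangle=d$ is compact and contains a point of $\NN(z_1)+e_1$. It therefore has a vertex $m$ with $m_1>0$. By Proposition \ref{leg}, the vector $m-e_1$ has non-negative coordinates. For $j\ne1$ we get
\[
 b_jm_j\le\langle b,m-e_1\rangle=w_1<b_j .
\]
Thus $m_j<1$, and so $m_j=0$, again by Proposition \ref{leg}. We conclude that $m=\frac{d}{d-w_1}e_1$. Now \eqref{support} gives $1/\LL(f|Z)\le w_1/(d-w_1)$.
\end{proof}

Two lemmas will let us check conditions (i) and (ii).

\begin{lemma}\label{est}
Let $F$ be \textsc{sqh} on $Y$, and put $d=d_{\max}$. Let $(z,\eta)\in C(Y)$ with $z\ne0$ near $0$, let $\|\lambda\|\ge1$, and put $\xi=\eta+\sum_k\lambda_k\nabla f_k(z)$ and $t=\rho_w(z)$. Then
\begin{equation}\label{west}
 \max_kt^{-d_k}|f_k(z)|+\max_jt^{w_j-d}|\xi_j|\ge c,
\end{equation}
where $c>0$ does not depend on $z,\eta,\lambda$.
\end{lemma}

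\begin{proof}
Write $z=t\cdot y$, so that $\rho_w(y)=1$. Put $\eta'_j=t^{w_j-d}\eta_j$ and $\lambda'_k=t^{d_k-d}\lambda_k$. Then $(y,\eta')\in C(Y)$, and $\|\lambda'\|\ge1$ for $t\le1$. Moreover
\[
 t^{-d_k}f_k(z)=f_{k,t}(y),\qquad (t^{w_j-d}\xi_j)_j=\eta'+\sum_k\lambda'_k\nabla f_{k,t}(y).
\]
Suppose that all these quantities tend to $0$ along a sequence with $t\to0$. Then $\eta'/\|\lambda'\|$ is bounded. Along a subsequence, $y$, $\lambda'/\|\lambda'\|$ and $\eta'/\|\lambda'\|$ converge, and their limits contradict (T1).
\end{proof}

\begin{lemma}\label{point}
Let $F$ be \textsc{sqh} on $Y$, and let $w_1<d_{\min}$. Then there is a point $y\in X_0\cap\Reg Y$ with $y_1\ne0$.
\end{lemma}

\begin{proof}
Let $r=\dim Y$ and $Y_k=Y\cap\{f_{1,0}=\dots=f_{k,0}=0\}$, so that $Y_0=Y$ and $Y_p=X_0$. Let $\Sigma_k$ be the set of points of $Y_k$ at which $Y$ is singular or $(f_{1,0},\dots,f_{k,0})|Y$ is not a submersion. It is an invariant algebraic set, so all its components pass through $0$.

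The set $\Sigma_k\cap X_0$ is cut out of $\Sigma_k$ by $p-k$ equations, and it has dimension less than $r-p$ by (T1) and (T2). Hence $\dim\Sigma_k<r-k$. It follows that $Y_k$ has pure dimension $r-k$ and that $Y_k\setminus\Sigma_k$ is dense in it.

Suppose that $z_1$ vanishes on $Y_k$ for some $k\ge1$. Then $g=z_1/f_{k,0}$ is holomorphic on $Y_{k-1}\setminus\Sigma_k$. The set $\Sigma_k$ has codimension at least $2$ in $Y_{k-1}$, so $g$ extends to the normalization of $Y_{k-1}$ and is bounded near $0$. But $g(t\cdot y)=t^{w_1-d_k}g(y)$ with $w_1-d_k<0$. Hence $g=0$, and $z_1$ vanishes on $Y_{k-1}$.

Since $z_1$ does not vanish identically on $Y$, it does not vanish identically on $X_0$. It remains to recall that $X_0\cap\Reg Y$ is dense in $X_0$.
\end{proof}

\begin{theorem}\label{thY}
Let $Y\subset\CC^n$ be a quasihomogeneous variety, let $1\le p<\dim Y$, and let $F$ be semiquasihomogeneous on $Y$ of type $(d_1,\dots,d_p;w)$. Then
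\[
 \LL(F|Y)\le\frac{d_{\max}}{w_{\min}}-1,
\]
and equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $w_i\le d_k/2$ for all $i$ and $k$;
\item[(b)] $d_{\min}>w_{\min}$ and $d_{\max}>w_{\min}+w_{\max}$;
\item[(c)] $\ord F\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $w_1=w_{\min}$ and $d_p=d_{\max}=:d$. By (T1) no $f_{k,0}$ is zero, so $d\ge w_1$.

Near $0$ we have $\rho_w(z)\ge c\|z\|^{1/w_1}$. By Lemma \ref{est}, at each $z\in\Reg Y\setminus\{0\}$ near $0$, either $\|F(z)\|\ge c\rho_w(z)^d$ or $\nu_F(z)\ge c\rho_w(z)^{d-w_1}$. In both cases $K_F(z)\ge c\|z\|^{d/w_1}$. This is the upper bound.

If (a) holds and (b) does not, then all the weights are equal and all $d_k=2w_1$. Then $K_F(z)\le C\|z\|^2$, and the exponent is $1$, as claimed. From now on assume (b) or (c). In both cases $w_1<d_{\min}$ and $d>2w_1$.

Let $Z^\circ$ be the set of points of $\Reg Y$ near $0$ at which $(f_1,\dots,f_{p-1})|Y$ vanishes and is a submersion. For $p=1$ this is $\Reg Y$. The set $Z^\circ$ is a manifold and a difference of analytic sets. So its closure $Z$ is analytic, of pure dimension $\dim Y-p+1$, and $Z^\circ$ is open and dense in $\Reg Z$. We apply Corollary \ref{crit} to $f_p|Z$.

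\emph{Condition} (ii). Take $y$ from Lemma \ref{point}. By (T1), $F_0|Y$ is a submersion at $y$. The implicit function theorem gives points $y(t)\in\Reg Y$, tending to $y$ as $t\to0^+$, at which $(f_{1,t},\dots,f_{p-1,t})|Y$ vanishes and is a submersion. Put
\[
 z(t)=t\cdot y(t)\in Z^\circ,\qquad \xi(t)=\nabla f_p(z(t)).
\]
In particular $0\in Z$. We have $|z_1(t)|\ge ct^{w_1}$ and $|\xi_j(t)|\le Ct^{d-w_j}$. In case (b), $d-w_j>w_1$ for all $j$. In case (c), we also have $|\xi_j(t)|\le Ct^{2w_1}$. Thus (ii) holds for small $\varepsilon$.

\emph{Condition} (i). The points of $\Lambda$ over $Z^\circ$ are dense in $\Lambda$. They are the pairs $(z,\xi)$ with
\begin{equation}\label{mult}
 \xi=\eta+\sum_{k<p}\lambda_k\nabla f_k(z)+\nabla f_p(z),\qquad (z,\eta)\in C(Y).
\end{equation}
Lemma \ref{est} applies to them. In \eqref{west} we have $f_k(z)=0$ for $k<p$, while $|f_p(z)|\le C\max_j\rho_w(z)^{w_j}|\xi_j|$ by Lemma \ref{BL}. This gives (i).

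Finally, \eqref{mult} shows that on $Z^\circ$ the function $K_F$, computed on $Y$, is at most the function $K_{f_p}$, computed on $Z$. The latter is continuous on $\Reg Z$. Hence
\begin{equation}\label{chain}
 \frac d{w_1}-1\ \ge\ \LL(F|Y)\ \ge\ \LL(f_p|Z)\ \ge\ \frac d{w_1}-1 ,
\end{equation}
which completes the proof.
\end{proof}

\begin{example}
The range $p<\dim Y$ cannot be enlarged. The finite maps $(x^4,y^3)$ and $(y^2,x^6)$ on $\CC^2$ are both quasihomogeneous of type $(4,6;1,2)$, which satisfies (a). Their exponents are $3$ and $5$.

Neither inequality in (b) can be made non-strict. The function $z_1z_2+z_3^3$ has type $(6;1,5,2)$, and the mapping $(z_1,\,z_2^3+z_3^3)$ has type $(1,6;1,2,2)$. Both have exponent $2$, while $d_{\max}/w_{\min}-1=5$.
\end{example}

On $\CC^n$, the failure shown by $z_1z_2+z_3^3$ occurs only for hypersurfaces. The count of weights in the first step of the next proof is modelled on \textsc{Saito}'s \cite{Sai}; for gradings of complete intersections see also \cite{SW}.

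\begin{theorem}\label{thCI}
Let $F:(\CC^n,0)\to(\CC^p,0)$, $2\le p<n$, be weakly semiquasihomogeneous of type $(d_1,\dots,d_p;w)$, with $w\in\RR^n$ arbitrary and $\ord F_0\ge2$. Then all the weights are positive and
\[
 \LL(F)=\frac{d_{\max}}{w_{\min}}-1 .
\]
\end{theorem}

\begin{proof}
Let $d_p=d_{\max}=:d$. For a set $I$ of indices, $\CC^I$ denotes the span of the $e_i$, $i\in I$.

\emph{Step 1: the weights are positive.} Let $I=\{i:w_i\le0\}$ and $J=\{j:w_j\ge d\}$, and suppose that $I\ne\emptyset$. The map $F_0$ vanishes on $\CC^I$ and on $\CC^J$. So $dF_0$ has rank $p$ at their non-zero points near $0$, whereas $dF_0(0)=0$.

On $\CC^I$ the derivative $\partial f_{p,0}/\partial z_j$ vanishes unless $j\in J$. Thus $|J|$ functions on $\CC^I$ have an isolated common zero, and $|J|\ge|I|\ge1$.

On $\CC^J$ the derivative $\partial f_{k,0}/\partial z_i$ vanishes unless $d_k-w_i\ge d$, which forces $i\in I$. Thus a $p\times|I|$ matrix on $\CC^J$ has rank less than $p$ exactly at the origin. Such a degeneracy locus has codimension at most $|I|-p+1$. So $|J|\le|I|-p+1<|I|$, a contradiction.

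Hence $F$ is \textsc{sqh} on $\CC^n$, and the upper bound of Theorem \ref{thY} applies.

\emph{Step 2: reduction to a boundary case.} Every variable occurs in $F_0$, since otherwise $F_0$ and $dF_0$ would vanish on an axis. Therefore
\begin{equation}\label{degs}
 d\ge w_{\min}+w_{\max},\qquad d_{\min}\ge2w_{\min}.
\end{equation}
By cases (a) and (b) of Theorem \ref{thY}, only the case $d=w_{\min}+w_{\max}$ with $w_{\min}<w_{\max}$ is left.

Let $U$ and $V$ be the sets of indices of minimal and of maximal weight. A variable $z_j$ with $j\in V$ can occur in $F_0$ only in monomials $z_iz_j$ with $i\in U$, and only in components of degree $d$. So $F_0$ vanishes on $\CC^V$, and for $v\in\CC^V$ we have
\[
 \sum_k\lambda_k\nabla f_{k,0}(v)=B_\lambda v\in\CC^U,
\]
where the $|U|\times|V|$ matrix $B_\lambda$ depends linearly on $\lambda$. Since $F_0$ is an \textsc{icis}, $B_\lambda$ is injective for all $\lambda\ne0$. In particular \emph{all the degrees $d_k$ are equal to $d$}. Also $|U|>|V|$, for otherwise $\det B_\lambda$ would be a form in $p\ge2$ variables with no non-trivial zero.

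\emph{Step 3: the boundary case.} By Bertini's theorem, for a general unit vector $\lambda$ the hypersurface defined by $g_0=\sum\lambda_kf_{k,0}$ is non-singular outside $F_0^{-1}(0)$. It is also non-singular along $F_0^{-1}(0)\setminus\{0\}$. Thus $g=\sum\lambda_kf_k$ is a \textsc{sqh} function of degree $d$. By Lemmas \ref{BL} and \ref{est}, it satisfies condition (i) of Corollary \ref{crit}, with $Z=\CC^n$.

As $|U|>|V|$, there is $y\in\CC^U\setminus\{0\}$ with $y^{T}B_\lambda=0$. Number the variables so that $y_1\ne0$; then $w_1=w_{\min}$. For $j\in V$ we have $\frac{\partial g_0}{\partial z_j}(y)=0$, so $\frac{\partial g}{\partial z_j}(t\cdot y)=O(t^{w_1+\varepsilon})$ for some $\varepsilon>0$. For $j\notin V$ we have $d-w_j>w_1$. So the points $(t\cdot y,\nabla g(t\cdot y))$ satisfy (ii), and $\LL(g)=d/w_1-1>1$.

By Corollary \ref{att}, there is an arc on which $\|\nabla g(z)\|\le C\|z\|^{d/w_1-1}$. Condition (i) gives $\|\nabla g(z)\|\ge c\rho_w(z)^{d-w_1}$, so on this arc $\rho_w(z)\le C\|z\|^{1/w_1}$. Since all the degrees equal $d$, on the same arc
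\[
 K_F(z)\le C\rho_w(z)^d+\|z\|\,\|\nabla g(z)\|\le C\|z\|^{d/w_1}.
\]
Hence $\LL(F)\ge d/w_1-1$.
\end{proof}

To allow linear terms in the principal part, we need the following invariance.

\begin{lemma}\label{stable}
Contact equivalent germs have the same exponent. The germs $G(z)$ and $(G(z),u)$, where $u$ is a new variable, also have the same exponent.
\end{lemma}

\begin{proof}
A change of coordinates alters $K_F$ by a bounded factor. For an invertible matrix $M$ we have $d(MF)=M\,dF+O(\|F\|)$. So $K_{MF}\le CK_F$, and the reverse inequality follows by symmetry.

For $\tilde G=(G,u)$ we have $\nu_{\tilde G}=\min(\nu_G,1)$. Restricting to $u=0$ gives $\LL(\tilde G)\ge\LL(G)$. For the converse, note that $K_{\tilde G}\ge c\|(z,u)\|$ where $|u|\ge\|z\|$, and $K_{\tilde G}\ge cK_G(z)$ where $|u|\le\|z\|$.
\end{proof}

\begin{theorem}\label{thlin}
Let $F:(\CC^n,0)\to(\CC^p,0)$, $1\le p<n$, be semiquasihomogeneous with arbitrary positive weights. Cancel the common elements of the multisets $[d_1,\dots,d_p]$ and $[w_1,\dots,w_n]$, and let $D$ and $W$ be what remains. Then
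\[
 \LL(F)=\begin{cases}
 0&\text{if }D=\emptyset,\\
 d/w_*(d,W)-1&\text{if }D=[d],\\
 \max D/\min W-1&\text{if }|D|\ge2.
 \end{cases}
\]
\end{theorem}

\begin{proof}
Suppose that $f_{k,0}$ contains a linear term in $z_i$, so that $w_i=d_k$. If $p=1$, then $F$ is a submersion, $\LL(F)=0$ and $D=\emptyset$.

If $p\ge2$, let $\Phi$ be the biholomorphism that replaces the coordinate $z_i$ by $f_k$. Its rescalings $t^{-1}\cdot\Phi(t\cdot y)$ tend to the quasihomogeneous automorphism $\Phi_0$ that replaces $z_i$ by $f_{k,0}$. Their inverses tend to $\Phi_0^{-1}$. So $F\circ\Phi^{-1}$ is \textsc{sqh} of the same type, with principal part $F_0\circ\Phi_0^{-1}$ and with $k$-th component $z_i$. Subtracting multiples of $z_i$ from the other components, we obtain $(G,z_i)$, where $G$ is \textsc{sqh} in the remaining variables. The passage from $F$ to $G$ changes neither $D$ and $W$ nor, by Lemma \ref{stable}, the exponent.

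We may therefore assume that $\ord F_0\ge2$. Then \eqref{degs} holds, so $d_{\max}=\max D$ and $w_{\min}=\min W$. If $p=1$, all the weights are smaller than the degree. So nothing cancels, $\ord F\ge2$, and Theorem \ref{thB} applies.

If $p\ge2$, Theorem \ref{thCI} gives $\LL(F)=\max D/\min W-1$. It remains to compare this with the stated value when $D=[d]$. In that case some $d_k$ equals a weight, so the degrees are not all equal. By Step 2 above, $d>w_{\min}+w_{\max}$. Hence $w_*(d,W)=w_{\min}$, and the two values agree.
\end{proof}

Theorem \ref{thCI} also gives new information about hypersurfaces.

\begin{example}
Let $g,h$ be quasihomogeneous polynomials of order at least $2$ in $n\ge2$ variables, of degrees $d_1,d_2$ for the same positive weights. Assume that $g$ has an isolated singularity, and that $dg\wedge dh\ne0$ on $\{g=h=0\}\setminus\{0\}$. Let $a\ge2$ be an integer with $ad_1<d_2$. Then
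\[
 \LL(g^a+h)=\frac{d_2}{w_{\min}}-1 .
\]
Indeed, by Lemma \ref{stable} we may replace $g^a+h$ by $(g-u,\ u^a+h)$. Give $u$ the weight $d_2/a$. The principal part is then the \textsc{icis} $(g,\ u^a+h)$, and Theorem \ref{thCI} applies.

The simplest instance is $(y^2-x^3)^2-x^5y$, for which we recover the classical value $11/2$. This branch has two Puiseux pairs, so it is not semiquasihomogeneous in any coordinates.
\end{example}

The next theorem is the analogue of \cite[Theorem 5]{Brz}. The normal form argument in its proof follows \cite{Sai}.

\begin{theorem}\label{thfree}
Let $F:(\CC^n,0)\to(\CC^p,0)$, $2\le p<n$, be an \textsc{icis} with $dF(0)=0$. Suppose that $\delta F=AF$ for a holomorphic vector field $\delta$ and a holomorphic matrix $A$, and that the eigenvalues $\beta_k$ of $A(0)$ have positive real parts. Then $\delta(0)=0$ and, if the $\alpha_i$ are the eigenvalues of the linear part of $\delta$,
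\[
 \LL(F)=\frac{\max_k\operatorname{Re}\beta_k}{\min_i\operatorname{Re}\alpha_i}-1 .
\]
\end{theorem}

\begin{proof}
The flow of $\delta$ preserves the ideal of $F$. So $F$ and $dF$ vanish along the orbit of $0$, and this forces $\delta(0)=0$.

The operators $\delta$ on $\CC[[z]]$ and $P=\delta-A$ on $\CC[[z]]^p$ preserve the filtration by order. Their Jordan decompositions on spaces of jets define semisimple parts $\delta_s$ and $P_s$. Here $\delta_s$ is a derivation and $P_s(gv)=\delta_s(g)v+gP_s(v)$. Since $PF=0$, also $P_sF=0$.

Choose formal coordinates $x_i$ with $\delta_sx_i=\alpha_ix_i$, and a basis $v_k$ of $\CC[[z]]^p$ with $P_sv_k=-\beta_kv_k$. Write $F=\sum\tilde f_kv_k$. Then $\delta_s\tilde f_k=\beta_k\tilde f_k$. So every monomial of $\tilde f_k$ has degree $\operatorname{Re}\beta_k$ for the weights $\operatorname{Re}\alpha_i$.

Truncating the $x_i$ and the $v_k$ and using (I1), we see that $F$ is contact equivalent to a sufficiently high jet of $(\tilde f_1,\dots,\tilde f_p)$. Now apply Lemma \ref{stable} and Theorem \ref{thCI}.
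\end{proof}

\begin{remark*}
One could also measure an \textsc{icis} by the {\L}ojasiewicz exponent of the ideal generated by its components and the maximal minors of its Jacobian matrix. That number is not determined by the type. Take general forms $A,B,Q$ in $z_1,z_2,z_3$, of degrees $4,4,2$. For small $s$, the mapping
\[
 (z_4^2+A,\ sz_4Q+B)
\]
is an \textsc{icis} of type $(4,4;1,1,1,2)$. For $s=0$ the ideal has order $6$ on the lines $A=B=z_4=0$, so its exponent is at least $6$. For $s\ne0$, the components and the minors involving $\partial/\partial z_4$ vanish together only at $0$. They have weighted degrees $4$ and $5$, so the exponent is at most $5$.
\end{remark*}

Our last result expresses the formula in terms of the Milnor number. Call the $k$-jet of $F$ \emph{$\mu$-sufficient} if every germ with the same $k$-jet is an \textsc{icis} with the same Milnor number as $F$.

\begin{corollary}\label{jet}
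Let $F$ be \textsc{sqh} on $\CC^n$ and satisfy condition (b) of Theorem \ref{thY}. Then the $k$-jet of $F$ is $\mu$-sufficient if and only if $k\ge\lfloor d_{\max}/w_{\min}\rfloor$.
\end{corollary}

\begin{proof}
Put $r=d_{\max}/w_{\min}>2$ and $q=\lfloor r\rfloor$. Monomials of order greater than $q$ have weighted degree greater than $d_{\max}$. Adding them does not change the principal part, so the $q$-jet is $\mu$-sufficient by (I4).

Suppose that the $(q-1)$-jet is $\mu$-sufficient. Let $d_p=d_{\max}$. The substitution in (I2) keeps $F$ \textsc{sqh} of the same type, so we may assume that $(f_1,\dots,f_{p-1})$ is an \textsc{icis}. Its zero set is the germ $Z$ from the proof of Theorem \ref{thY}, and $\LL(f_p|Z)=r-1>1$ by \eqref{chain}. Take the index $i$ and the arc given by Corollary \ref{att}, and consider
\[
 G_s=(f_1,\dots,f_{p-1},\,f_p-sz_i^q),\qquad s\in\CC .
\]
Let $I_s$ be the ideal that (I3) associates with $G_s$. By assumption, its colength at $0$ is finite and independent of $s$.

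The point $z(\tau)\ne0$ is a critical point of $(f_p-sz_i^q)|Z$, and hence a zero of $I_s$, for
\[
 s=s(\tau)=\frac{\xi_i(\tau)}{q\,z_i(\tau)^{q-1}} .
\]
Since $q\le r$, the function $s(\tau)$ has a finite limit $s_0$ as $\tau\to0$. By upper semicontinuity, for small $\tau\ne0$ the sum of the colengths of $I_{s(\tau)}$ at $0$ and at $z(\tau)$ is at most the colength of $I_{s_0}$ at $0$. This contradicts the constancy of the colength at $0$.
\end{proof}

By Theorem \ref{thlin}, the exponent of a \textsc{sqh} germ on $\CC^n$ is constant in every small deformation that preserves its type. For hypersurface singularities, a theorem of Varchenko reduces all $\mu$-constant deformations to these, which gives \cite[Corollary 4]{Brz}. We have not been able to extend that corollary to complete intersections.

\begin{question*}
Is $\LL$ constant in every $\mu$-constant deformation of a semiquasihomogeneous \textsc{icis} with $p\ge2$?
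\end{question*}

\end{document}
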